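\documentclass[article,oneside,reqno]{memoir}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\renewcommand\O{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{chapter}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Regular quantisations of flag bundles, and inhomogeneous orbifolds with constant Bergman coefficients}
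\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that a compact polarised K\"ahler manifold $(X,L)$ is homogeneous if the Bergman function of $L^k$ is constant for all large $k$. We show that the corresponding statement for $L^k\otimes E$, with $E$ a fixed hermitian line bundle, is false in every dimension $n\ge2$. It fails for every polarisation of every nontrivial bundle of flag manifolds over $\PP^1$, for instance on the Hirzebruch surfaces. When the fibre has Picard number one we find all the $E$ that can occur.

On orbifolds $E$ can be removed, asymptotically. We obtain compact K\"ahler orbifolds which are nowhere locally homogeneous, but all of whose Tian-Yau-Zelditch coefficients are constant. Their circle bundles give compact Sasakian manifolds whose Szeg\H o kernels have the same singularity on the diagonal as those of homogeneous ones. The original conjecture, for manifolds and trivial $E$, remains open.
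\end{abstract}

\tableofcontents*

\chapter{Introduction}

Let $L$ be an ample line bundle on a compact complex manifold $X$ of dimension $n$, with a hermitian metric whose curvature is a K\"ahler form $\omega$. The Bergman function $\rho(L^k)=\sum|s_i|^2$, formed from an orthonormal basis of $H^0(X,L^k)$, records how evenly the holomorphic sections are spread over $X$. When it is constant for one value of $k$ the metric is called \emph{balanced}, and the existence of such a metric is a stability condition on $(X,L^k)$; see \cite{Do}. Asking a single metric to be balanced for all large $k$ is much stronger. This is a \emph{regular quantisation} in the sense of Cahen, Gutt and Rawnsley \cite{CGR}. Invariant metrics on flag manifolds are regular by symmetry, and Arezzo, Loi and Zuddas \cite{ALZ} conjecture that any metric with infinitely many balanced multiples is homogeneous.

The condition has a local counterpart. There is an asymptotic expansion \cite{Ti,Ze,Ca}
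\begin{equation}\label{TYZ}
\rho(L^k)\ \sim\ k^n+a_1k^{n-1}+a_2k^{n-2}+\cdots,
\end{equation}
whose coefficients are universal polynomials in the curvature of $\omega$ and its covariant derivatives \cite{Lu}. The first is a multiple of the scalar curvature. For a regular metric all of the $a_i$ are constant, and \cite{ALZ} also raises the problem of characterising the metrics with this weaker property.

Inhomogeneous regular metrics do exist on noncompact manifolds. Cannas Aghedu and Loi \cite{CL} showed that the Burns-Simanca metric on the blow up of $\C^2$ is one, and suggested that it might lead to compact examples. Feng \cite{Fe} studied regular metrics on vector bundles and their ball subbundles, but found that his compact projective bundles are regular only when they are projective spaces. On the side of rigidity, balanced metrics are induced from projective space, and compact K\"ahler-Einstein manifolds induced from projective space are now known to be homogeneous in dimensions two \cite{CaL} and three \cite{Le}.
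\medskip

Bergman kernels are usually studied in greater generality than this. One allows a fixed auxiliary hermitian bundle $E$ and considers $L^k\otimes E$, as in \cite{Wa,DLM}, and one allows $X$ to be an orbifold, as in \cite{DLM,RT1}. In this paper we show that homogeneity fails in both settings, on compact spaces of every dimension $n\ge2$.

By a \emph{flag bundle} we mean a holomorphic fibre bundle $\pi\colon X\to\PP^1$ whose fibre $P$ is a flag manifold. We write $F$ for the class of a fibre. The Hirzebruch surfaces, and more generally all projective bundles over $\PP^1$, are examples.

\begin{thm}\label{main}
Let $X\to\PP^1$ be a flag bundle and $L$ any ample line bundle on $X$. Then there are a positively curved hermitian metric on $L$ and a hermitian metric on $E=\O(-F)$ such that the Bergman function of $L^k\otimes E$ is constant for every $k\ge1$. Unless the bundle is trivial, $X$ is not homogeneous, even as a complex manifold.
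\end{thm}

The choice of $E$ is very restricted.

\begin{thm}\label{classification}
Let $X\to\PP^1$ be a nontrivial flag bundle whose fibre has Picard number one. Let $L$ be ample and let $E$ be any line bundle. The following are equivalent.
\begin{enumerate}
\item There are a positively curved metric on $L$ and a metric on $E$ for which $\rho(L^k\otimes E)$ is constant for infinitely many $k>0$.
\item There are such metrics for which it is constant for all $k\gg0$.
\item Modulo rational multiples of $L$, the class of $E$ is $-F$ or $K_X+F$.
\end{enumerate}
\end{thm}

So $E$ could be taken to be trivial if $-K_X-F$ were ample. On a nontrivial smooth flag bundle it never is, because a certain negative integer would have to be greater than $-1$. On an orbifold this integer is replaced by a fraction, and the obstruction goes away.

\begin{thm}\label{orbifold}
Let $P$ be a flag manifold of dimension $n-1\ge1$. There are infinitely many compact orbifolds $X\to\PP^1$, with cyclic stabiliser groups and with fibres cyclic quotients of $P$, on which $c_1(K_X^{-1}(-F))$ contains an orbifold K\"ahler metric with the following properties.
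\begin{enumerate}
\item All of the coefficients $a_i$ in \eqref{TYZ} are constant, and $a_i=0$ for $i>n$. They equal those of a homogeneous metric on $\PP^1\times P$.
\item The metric is not locally homogeneous on any open set.
\end{enumerate}
\end{thm}

The Bergman function of an orbifold oscillates near the orbifold locus. When the stabiliser groups act faithfully on $L$, which can be arranged in every dimension, we show that the weighted Bergman functions of Ross and Thomas \cite{RT1,RT2} are constant on the whole of $X$ up to any prescribed order in $k$ (Proposition \ref{weighted}). The unit circle bundle in $L^{-1}$ is then a compact Sasakian \emph{manifold}, and its Szeg\H o kernel on the diagonal is a rational function of the radius plus a function smooth up to the boundary (Corollary \ref{szego}). In particular it has no logarithmic term. For homogeneous examples of this phenomenon see \cite{EZ,ALZ2}, and for its relation to \eqref{TYZ} see \cite{LT} and, in the Sasakian case, \cite{PS}.
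\medskip

The metrics themselves are standard. They come from coupling an invariant metric on $P$ to the Hopf connection, and for $P=\PP^1$ they are instances of Calabi's ansatz \cite{Cal}, as are the metrics in \cite{CL,Fe}. What is new is the exact calculation of their Bergman functions, which rests on three observations.

\begin{itemize}
\item A flag bundle over $\PP^1$ is built from a circle action on $P$. Sections on $P$ of weight $j$ contribute to $H^0(X)$ with multiplicity $h^0(\PP^1,\O(j))=j+1$, which is an affine function of the weight.
\item Since the base has dimension one, the volume form of $X$ is an affine function of the hamiltonian of the same circle action.
\item On a flag manifold the weight operator is a quantisation of the hamiltonian in two ways, with no error terms: once in the sense of Berezin and once in the sense of Toeplitz. The second is a form of Tuynman's formula \cite{Tu}. Either way the two affine functions can be made to cancel, and this accounts for the two classes in Theorem \ref{classification}.
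\end{itemize}

\section{Extensions}

\noindent\textbf{The untwisted conjecture.}
We neither prove nor disprove the conjecture of \cite{ALZ} itself. Our examples do limit what a proof can look like. It must use that $E$ is trivial. It also cannot consist only of local identities among the $a_i$, integration by parts and the maximum principle, since such an argument would apply to the orbifolds of Theorem \ref{orbifold}.
\smallskip

\noindent\textbf{Other fibres.}
Theorem \ref{main} holds for all flag manifolds $P$, but we classify the possible $E$ only when $P$ has Picard number one. It would be interesting to know the answer in general.
\smallskip

\noindent\textbf{Surfaces.}
We do not know whether $\PP^2$ and the Hirzebruch surfaces are the only compact surfaces on which some $\rho(L^k\otimes E)$ can be constant for all large $k$.

\chapter{Flag bundles over the projective line}\label{chap:bundles}

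\section{Conventions}

We regard sections of a line bundle $N$ as functions on the total space of $N^{-1}$ which are linear on the fibres. A hermitian metric is then a norm $|v|$ on $N^{-1}$, and the pointwise inner product of two sections is
\[
\langle s,s'\rangle=s(v)\overline{s'(v)}/|v|^2 .
\]
We put $dd^c=\frac i{2\pi}\partial\overline\partial$, so that the curvature form $dd^c\log|v|^2$ represents $c_1(N)$.

Fix a K\"ahler form $\omega$ on $X$; for us it will always be the curvature of $L$. The \emph{Bergman function} of any hermitian line bundle $M$ on $X$ is
\[
\rho(M)=\sum_i|s_i|^2,
\]
where $\{s_i\}$ is a basis of $H^0(X,M)$ that is orthonormal for $\int_X\langle\,\cdot\,,\cdot\,\rangle\,\omega^n/n!$. The same definition is used on orbifolds, where $K_X$ always denotes the orbifold canonical bundle.

\section{Circle actions on flag manifolds}

Let $P$ be a flag manifold of dimension $n-1\ge1$, let $G$ be the identity component of $\Aut(P)$, and let $U\subset G$ be a maximal compact subgroup. Then $U$ is transitive on $P$. Its universal cover acts on every line bundle on $P$, preserving a hermitian metric which is unique up to scale. \emph{We always use these invariant metrics.} The curvature $\omega_N$ of the invariant metric on $N$ is a K\"ahler form exactly when $N$ is ample.

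Fix a homomorphism $\lambda\colon\C^*\to G$ with $\lambda(S^1)\subset U$. A \emph{linearised} line bundle is a line bundle $N$ on $P$ together with a lift $v\mapsto\zeta\cdot v$ of this action to $N^{-1}$. The circle acts isometrically: by uniqueness it multiplies the invariant metric by a positive character, which must be trivial. Define
\begin{equation}\label{ham}
H_N(y)=\left.\frac d{d\sigma}\right|_{\sigma=0}\log\big|e^{\sigma/2}\cdot v\big|^2,
\qquad 0\ne v\in N^{-1}_y.
\end{equation}
This is a smooth $S^1$-invariant function on $P$, and $H_{N\otimes N'}=H_N+H_{N'}$. At a fixed point it is the weight of the action on $N_y^{-1}$, and so is an integer. Up to a constant factor it is a hamiltonian for the circle action with respect to $\omega_N$. Therefore if $N$ is ample, $H_N$ attains its maximum and minimum at fixed points, and is nonconstant unless $\lambda$ is trivial.

The anticanonical bundle has a natural linearisation, and we write
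\[
H_0=H_{K_P^{-1}}.
\]

Split the sections of $N$ into weight spaces,
\[
H^0(P,N)=\bigoplus_{j\in\ZZ}V_j,\qquad s(\zeta\cdot v)=\zeta^js(v)\ \text{ for }s\in V_j .
\]
Let $\nu$ be a $U$-invariant volume form on $P$, of total mass $\vol(P)$. The $V_j$ are orthogonal in $L^2(\nu)$. Let $\rho_j=\sum|s|^2$, summed over an orthonormal basis of $V_j$. Everything we need to know about $P$ is in the following lemma. Part (3) is a case of Tuynman's formula \cite{Tu}; we include the short proof.

\begin{lem}\label{symbols}
Let $N$ be a linearised line bundle on $P$, and put $C_N=h^0(P,N)/\vol(P)$.
\begin{enumerate}
\item $\sum_j\rho_j=C_N$.
\item $\sum_jj\rho_j=C_NH_N$.
\item For $s,s'\in V_j$,
\[
\int_P(H_N+H_0)\langle s,s'\rangle\,\nu\ =\ j\int_P\langle s,s'\rangle\,\nu .
\]
\item If $V_j\ne0$ then $j$ is a value of $H_N$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\sum_j\rho_j$ is $U$-invariant, hence constant, and integrating it gives (1). In other words
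\begin{equation}\label{coherent}
\sum_i|s_i(v)|^2=C_N|v|^2\quad\text{on }N^{-1},
\end{equation}
for an orthonormal basis $\{s_i\}$, which we take to consist of weight vectors. Replacing $v$ by $e^{\sigma/2}\cdot v$ and differentiating at $\sigma=0$ gives (2).

Let $g_\sigma=\lambda(e^{\sigma/2})$. For $s,s'\in V_j$ the definition \eqref{ham} gives
\begin{equation}\label{deriv}
\left.\frac d{d\sigma}\right|_{\sigma=0}g_\sigma^*\langle s,s'\rangle=(j-H_N)\langle s,s'\rangle .
\end{equation}
Taking $s=s'\ne0$ and evaluating at a maximum of $|s|^2$ proves (4).

By invariance, $\nu$ is a constant multiple of $v\wedge\bar v/|v|^2$, where now $0\ne v\in K_P$. The natural action on $K_P$ satisfies $g_\sigma^*(e^{\sigma/2}\cdot v)=v$, so
\[
g_\sigma^*\nu=\frac{|v|^2}{|e^{\sigma/2}\cdot v|^2}\,\nu
\qquad\text{and}\qquad
\left.\frac d{d\sigma}\right|_{\sigma=0}g_\sigma^*\nu=-H_0\,\nu .
\]
The integral of $g_\sigma^*(\langle s,s'\rangle\nu)$ does not depend on $\sigma$. Differentiating it and using \eqref{deriv} gives (3).
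\end{proof}

Applying (3) to the constant section of the trivial bundle, with the trivial linearisation, shows that
\begin{equation}\label{meanzero}
\int_PH_0\,\nu=0 .
\end{equation}
So when $\lambda$ is nontrivial, $\min H_0$ is a \emph{negative integer}.

\section{The bundles}\label{sec:bundles}

We treat manifolds and orbifolds together. Fix an integer $q\ge1$ such that $\lambda$ is injective on the group $\mu_q$ of $q$th roots of unity, and let
\begin{equation}\label{X}
X=\big((\C^2\setminus0)\times P\big)\big/\C^*,\qquad
\zeta\,(z,y)=\big(\zeta^qz,\ \lambda(\zeta)^{-1}y\big).
\end{equation}
This is a compact orbifold of dimension $n$, whose stabiliser groups are subgroups of $\mu_q$. It has a projection $\pi\colon X\to\PP^1$ with fibres $P/\mu_q$. Over $\C\subset\PP^1$ it is the quotient of $\C\times P$ by $\mu_q$, through the chart
\begin{equation}\label{chart}
(w,y)\longmapsto[(1,w),y].
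\end{equation}
The group $SU(2)$ acts on $X$ through the first factor, covering its transitive action on $\PP^1$.

For $q=1$ this is a flag bundle. Conversely, since $\PP^1$ is simply connected the structure group of any flag bundle reduces to $G$. By Grothendieck's theorem \cite{Gr}, a holomorphic principal bundle on $\PP^1$ with connected reductive structure group is induced from the $\C^*$-bundle $\C^2\setminus0\to\PP^1$ by a one parameter subgroup. After conjugating we may assume that this takes $S^1$ into $U$. So every flag bundle is of the form \eqref{X} with $q=1$, and if the bundle is nontrivial then so is $\lambda$.

A linearised line bundle $N$ on $P$ defines a line bundle on $X$, whose inverse has total space
\[
\big((\C^2\setminus0)\times N^{-1}\big)\big/\C^*,\qquad
\zeta\,(z,v)=(\zeta^qz,\ \zeta^{-1}\cdot v).
\]
The algebraic variety $\C^2\setminus0$ has trivial Picard group and only constant units, so this identifies $\Pic X$ with the group of linearised line bundles on $P$. We use the same letter for both. Under this identification:
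\begin{itemize}
\item $\O(F)=\pi^*\O(1)$ is the trivial bundle with the action $\zeta\cdot v=\zeta^qv$, so $H_{\O(F)}=q$;
\item $K_{X/\PP^1}^{-1}=K_X^{-1}(-2F)$ is $K_P^{-1}$ with its natural linearisation, so its function is $H_0$.
\end{itemize}
By additivity, any linear relation in $\Pic X\otimes\Q$ implies the same relation between the functions $H_N$.

Sections of $N$ on $X$ are invariant holomorphic functions of $(z,v)$, linear in $v$. Expanding in a basis of weight vectors and applying Hartogs' theorem to the coefficients gives
\begin{equation}\label{sections}
H^0(X,N)=\bigoplus_{d\ge0}S_d\otimes V_{qd},
\end{equation}
where $S_d$ is the space of homogeneous polynomials of degree $d$ in $z$.

\section{Metrics}

\begin{defn}\label{standard}
The \emph{standard metric} on the line bundle $N$ over $X$ is
\[
\big|[z,v]\big|=\big|\,|z|^{1/q}\cdot v\,\big| ,
\]
where the dot is the action of $|z|^{1/q}\in\C^*$.
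\end{defn}

This is well defined because the circle acts isometrically. It is $SU(2)$-invariant, and compatible with tensor products up to constant factors, which do not affect Bergman functions. On $\O(F)$ it is the pull back of the Fubini-Study metric, whose curvature $\omega_{FS}=dd^c\log(1+|w|^2)$ has area one. For $f\otimes s$ in \eqref{sections} we have
\begin{equation}\label{pointwise}
|f\otimes s|^2([z,y])=|f(z)|^2\,|s|^2(y)\qquad\text{when }|z|=1 .
\end{equation}

\begin{lem}\label{curvature}
Along the fibre $w=0$ of the chart \eqref{chart}, the curvature of the standard metric on $N$ is
\[
\omega_N+\frac{H_N}q\,\omega_{FS}.
\]
So the standard metric is positively curved if and only if $N$ is ample on $P$ and $H_N>0$. When $q=1$ this holds for every ample line bundle on $X$.
\end{lem}

\begin{proof}
Putting $\sigma=\frac1q\log(1+|w|^2)$ in \eqref{ham},
\[
\log\big|[(1,w),v]\big|^2=\log|v|^2+\frac{H_N(y)}q\,|w|^2+O(|w|^4).
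\]
Applying $dd^c$ at $w=0$ gives the formula, and the criterion for positivity follows by $SU(2)$-invariance.

Now let $q=1$. A fixed point $y\in P$ defines a section $\{[z,y]\}$ of $\pi$, on which $N$ has degree $H_N(y)$. If $N$ is ample on $X$ then it is ample on $P$, so the minimum of $H_N$ is attained at a fixed point. It is therefore the degree of $N$ on a curve, and is positive.
\end{proof}

\begin{lem}\label{inhomogeneous}
Suppose $q=1$ and $\lambda$ is nontrivial. Then $X$ is not a homogeneous complex manifold, and $K_X^{-1}(-F)$ is not ample.
\end{lem}

\begin{proof}
Take the section of $\pi$ defined by a minimum of $H_0$. Its normal bundle is the restriction of $T_{X/\PP^1}$, which has degree $\min H_0\le-1$. This is a quotient of $T_X$, so $T_X$ is not globally generated. The degree of $K_X^{-1}(-F)=K_{X/\PP^1}^{-1}(F)$ on the same section is $\min H_0+1\le0$.
\end{proof}

From now on let $L$ be a line bundle on $X$ whose standard metric has positive curvature $\omega$, and put
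\[
\nu=\frac{\omega_L^{n-1}}{(n-1)!}\,,\qquad\tau=\frac{H_L}q\,.
\]
Since $\tau$ is $S^1$-invariant, it also defines a smooth positive function on $X$ by $\tau([z,y])=\tau(y)$ for $|z|=1$.

For each $z$ in the unit sphere $S^3$, the map $y\mapsto[z,y]$ has degree $q$ onto a fibre of $\pi$, and pulls $\omega$ back to $\omega_L$. By Lemma \ref{curvature} and $SU(2)$-invariance, $\omega^n/n!$ is $\tau$ times the product of $\pi^*\omega_{FS}$ with the volume form of the fibres. So for any continuous function $\phi$ on $X$,
\begin{equation}\label{integral}
\int_X\phi\,\frac{\omega^n}{n!}=\frac1q\int_{S^3}\left(\int_P\phi([z,y])\,\tau(y)\,\nu\right)dz,
\end{equation}
where $dz$ is the invariant probability measure on $S^3$. We will also use the familiar consequence of $SU(2)$-invariance that
\begin{equation}\label{sphere}
\sum_f|f(z)|^2=d+1\qquad\text{for }z\in S^3,
\end{equation}
where $f$ runs through an $L^2(dz)$-orthonormal basis of $S_d$. The spaces $S_d$ for different $d$ are orthogonal in $L^2(dz)$.

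\chapter{Constant Bergman functions}\label{chap:constant}

We want the factor $d+1$ in \eqref{sphere} to cancel the factor $\tau$ in \eqref{integral}. Parts (2) and (3) of Lemma \ref{symbols} each give a way of arranging this. In the first we absorb $\tau$ into the hermitian metric, and the cancellation happens after summing over $d$.

\begin{prop}\label{first}
Let $q=1$, and let $M$ be a line bundle on $X$ with $M=cL-F$ in $\Pic X\otimes\Q$, for some $c>0$. Give $M$ the metric whose pointwise inner product is $\tau^{-1}$ times the standard one. Then
\[
\rho(M)=c\,\frac{h^0(P,M)}{\vol(P)}\,.
\]
\end{prop}

\begin{proof}
We have $H_M=c\tau-1>-1$. So by Lemma \ref{symbols}(4) every weight $j$ of $H^0(P,M)$ is nonnegative, and all the $V_j$ appear in \eqref{sections}.

The factor $\tau^{-1}$ in the metric cancels the factor $\tau$ in \eqref{integral}. Hence by \eqref{pointwise} the $L^2$-inner product on $\bigoplus_jS_j\otimes V_j$ is the orthogonal sum of the tensor products of those of $L^2(dz)$ and $L^2(\nu)$. By \eqref{sphere} and Lemma \ref{symbols}(1) and (2),
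\[
\rho(M)=\frac1\tau\sum_j(j+1)\rho_j=\frac{H_M+1}\tau\,C_M=c\,C_M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec:bundles} we may write $X$ in the form \eqref{X} with $q=1$. Give $L$ its standard metric, which is positively curved by Lemma \ref{curvature}, and give $E=\O(-F)$ the standard metric multiplied by $\tau^{-1}$. Proposition \ref{first} applies to $L^k\otimes E$ with $c=k$. The last statement of the theorem is Lemma \ref{inhomogeneous}.
\end{proof}

In the second way we keep the standard metric, and the cancellation happens for each $d$ separately. For this reason it also works for $q>1$.

\begin{prop}\label{second}
Let $q\ge1$, and let $M$ be a line bundle on $X$ with $M=cL+K_X+F$ in $\Pic X\otimes\Q$, for some $c>0$. Give $M$ its standard metric. Then for $|z|=1$,
\[
\rho(M)([z,y])=c\,q\sum_{j\in q\ZZ}\rho_j(y).
\]
In particular if $q=1$ then $\rho(M)=c\,h^0(P,M)/\vol(P)$ is constant.
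\end{prop}

\begin{proof}
Since $K_X+F=K_{X/\PP^1}-F$, the hypothesis gives
\[
H_M+H_0+q=cH_L=cq\tau .
\]
So by Lemma \ref{symbols}(3), for $s,s'\in V_j$,
\begin{equation}\label{toeplitz}
\int_P\langle s,s'\rangle\,\tau\,\nu=\frac{j+q}{cq}\int_P\langle s,s'\rangle\,\nu .
\end{equation}
As $\tau>0$, this shows that $j>-q$ whenever $V_j\ne0$. Thus every weight divisible by $q$ is of the form $j=qd$ with $d\ge0$, and appears in \eqref{sections}.

By \eqref{pointwise}, \eqref{integral} and \eqref{toeplitz}, the summands $S_d\otimes V_{qd}$ are orthogonal, and the $L^2$-inner product on each is $(d+1)/(cq)$ times the tensor product inner product. By \eqref{sphere} this summand therefore contributes
\[
\frac{cq}{d+1}\cdot(d+1)\,\rho_{qd}=cq\,\rho_{qd}
\]
to $\rho(M)$. When $q=1$ the sum is given by Lemma \ref{symbols}(1).
\end{proof}

\begin{rmk}
The classes $-F$ and $K_X+F$ are exchanged by $E\mapsto K_X-E$, as one would expect from Serre duality. The first is pulled back from the square root of $K_{\PP^1}$.
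\end{rmk}

\chapter{An obstruction, and the classification of twists}\label{chap:obstruction}

To prove Theorem \ref{classification} we have to deal with arbitrary metrics, which need have no symmetry. We use the standard observation that balanced metrics constrain the weights of a $\C^*$-action on spaces of sections; compare the obstructions to asymptotic Chow semistability of Mabuchi \cite{Ma} and Futaki \cite{Fu}.

\begin{lem}\label{affine}
Let $\C^*$ act on a compact complex manifold $X$ and on two line bundles $L,E$ over it. Fix any hermitian metrics on them, with $L$ positively curved. Then there are constants $\alpha,\beta$ such that, whenever $\rho(L^k\otimes E)$ is a nonzero constant, the average weight of the action on $H^0(X,L^k\otimes E)$ is $\alpha k+\beta$.
\end{lem}

\begin{proof}
For a hermitian line bundle $M$ with a lift of the action, let $\xi$ be the holomorphic vector field generating the action on $M^{-1}$. So $\xi s=js$ when $s$ has weight $j$. The function $\theta_M=\xi\log|v|^2$ descends to a smooth complex valued function on $X$, and is additive in $M$.

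Suppose that $\rho(M)$ is a constant $\rho\ne0$, so that $\sum|s_i(v)|^2=\rho|v|^2$ for an orthonormal basis $\{s_i\}$. Applying $\xi$, which annihilates antiholomorphic functions, gives
\[
\sum_i\langle\xi s_i,s_i\rangle=\rho\,\theta_M .
\]
Integrating, $\tr\xi=\rho\int_X\theta_M\,\omega^n/n!$. Since $h^0(X,M)=\rho\int_X\omega^n/n!$, the average weight is the average of $\theta_M$ over $X$. Now use $\theta_{L^k\otimes E}=k\theta_L+\theta_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose (3) holds, so that $E$ is $rL-F$ or $rL+K_X+F$ for some $r\in\Q$. Give $L$ its standard metric. Give $E$ the standard metric multiplied by $\tau^{-1}$ in the first case, and the standard metric in the second. Then Proposition \ref{first} or \ref{second} applies to $L^k\otimes E$, with $c=k+r$, for all $k>-r$. This gives (2), which trivially implies (1).

Suppose (1) holds. Since $P$ has Picard number one, $\Pic X\otimes\Q$ has basis $-K_{X/\PP^1}$, $F$. Write
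\[
M=L^k\otimes E=-tK_{X/\PP^1}+uF,\qquad t=ak+t_0,\quad u=bk+u_0,
\]
so that $L=-aK_{X/\PP^1}+bF$ and $H_M=tH_0+u$. Here $a>0$ because $L$ is ample on $P$. Also $b>0$, because by \eqref{meanzero} it is the average of the positive function $H_L$.

We apply Lemma \ref{affine} to the fibrewise action $[z,v]\mapsto[z,\zeta\cdot v]$. Its weights do not depend on any metric, so we are free to calculate them with the invariant metrics on $P$. Take $k$ large enough that $M$ is ample. Then all the weights of $H^0(P,M)$ are positive, by Lemmas \ref{symbols}(4) and \ref{curvature}. By \eqref{sections} the weight $j$ occurs in $H^0(X,M)$ with multiplicity $(j+1)n_j$, where $n_j=\dim V_j$.

Let $h=\sum n_j$. Integrating Lemma \ref{symbols}(2) over $P$ gives
\[
\sum_jj\,n_j=h\,u .
\]
Next multiply Lemma \ref{symbols}(2) by $H_M+H_0=(t+1)H_0+u$ and integrate. By Lemma \ref{symbols}(3) we have $\int_P(H_M+H_0)\rho_j\,\nu=j\,n_j$, so
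\[
\sum_jj^2n_j=h\big(u^2+\gamma\,t(t+1)\big),\qquad
\text{where }\ \gamma=\frac1{\vol(P)}\int_PH_0^2\,\nu .
\]
The constant $\gamma$ is positive since $\lambda$ is nontrivial. So the average weight on $H^0(X,M)$ is
\[
\frac{\sum_jj(j+1)n_j}{\sum_j(j+1)n_j}=u+\gamma\,\frac{t(t+1)}{u+1}\,.
\]
By Lemma \ref{affine} this rational function of $k$ agrees with an affine function for infinitely many $k$, and therefore identically. So as polynomials of degree one in $k$, either $t$ or $t+1$ is proportional to $u+1$, and comparing leading coefficients the ratio is $a/b$.

In the first case $M+F$ is a rational multiple of $L$. In the second case $M-K_{X/\PP^1}+F=M-K_X-F$ is. This is (3).
\end{proof}

\begin{rmk}
The trivial bundle never satisfies (3). Indeed $F$ is not a multiple of $L$, and if $-K_X-F$ were one then restricting to $P$ would show it to be a positive multiple, contradicting Lemma \ref{inhomogeneous}. So these manifolds are consistent with the conjecture of \cite{ALZ}.
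\end{rmk}

\chapter{Removing the twist on orbifolds}\label{chap:orbifolds}

Throughout this chapter $\lambda$ is nontrivial and
\begin{equation}\label{qlarge}
q>-\min H_0,\qquad L=K_X^{-1}(-F).
\end{equation}
Then $L$ restricts to $K_P^{-1}$ on $P$, and $H_L=H_0+q>0$. So by Lemma \ref{curvature} the standard metric on $L$ defines an orbifold K\"ahler metric $\omega$. Let
\begin{equation}\label{p}
p(k)=(k+1)\,\frac{\chi(P,K_P^{-k})}{\vol(P)}\,.
\end{equation}
This is a monic polynomial of degree $n$. For $k\ge0$ we have $\chi(P,K_P^{-k})=h^0(P,K_P^{-k})$ by Kodaira vanishing, so $p(k)$ is the Bergman function of the $k$th power of $\O(1)\boxtimes K_P^{-1}$ on the homogeneous manifold $\PP^1\times P$.

\section{The Bergman function}

Let $\{s_i\}$ be an orthonormal basis of $H^0(P,K_P^{-1})$, and for $v,v'\in K_P$ put
\[
(v',v)=C_{K_P^{-1}}^{-1}\sum_is_i(v')\overline{s_i(v)} .
\]
By \eqref{coherent}, $(v,v)=|v|^2$. For $\zeta\in\mu_q$ define a smooth $S^1$-invariant function on $P$ by
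\[
\kappa_\zeta(y)=\frac{(\zeta\cdot v,v)}{(v,v)}\,,\qquad0\ne v\in K_{P,y}\,.
\]
As with $\tau$, we also regard it as a function on $X$. Taking the $s_i$ to be weight vectors shows that $\kappa_\zeta(y)$ is a convex combination of $q$th roots of unity. Since $K_P^{-1}$ is very ample, the Cauchy-Schwarz inequality shows that
\begin{equation}\label{CS}
|\kappa_\zeta(y)|=1\iff\lambda(\zeta)y=y,
\qquad\quad
\kappa_\zeta(y)=1\iff\zeta\cdot v=v .
\end{equation}

\begin{prop}\label{exact}
For all $k\ge0$,
\[
\rho(L^k)=p(k)\sum_{\zeta\in\mu_q}\kappa_\zeta^k .
\]
\end{prop}

\begin{proof}
We have $kL=(k+1)L+K_X+F$, so Proposition \ref{second} applies with $c=k+1$:
\[
\rho(L^k)=(k+1)\,q\sum_{j\in q\ZZ}\rho_j=(k+1)\sum_{\zeta\in\mu_q}\sum_j\zeta^j\rho_j .
\]
On $P$ the linearisation of $L^k$ differs from the natural one of $K_P^{-k}$ by a character which is trivial on $\mu_q$, so we may use the latter to compute the inner sum.

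Let $\{t_i\}$ be an orthonormal basis of $H^0(P,K_P^{-k})$, thought of as functions of degree $k$ on $K_P$. Then
\[
\sum_it_i(v')\overline{t_i(v)}=C_{K_P^{-k}}\,(v',v)^k ,
\]
because both sides are holomorphic in $v'$ and antiholomorphic in $v$, and they agree for $v'=v$ by \eqref{coherent}. Putting $v'=\zeta\cdot v$ and dividing by $|v|^{2k}$ gives $\sum_j\zeta^j\rho_j=C_{K_P^{-k}}\,\kappa_\zeta^k$.
\end{proof}

\begin{lem}\label{ricci}
The metric $\omega$ is not locally homogeneous on any open subset of $X$.
\end{lem}

\begin{proof}
As we saw before \eqref{integral}, the volume form is $\tau$ times the product of $\pi^*\omega_{FS}$ with the invariant volume form of the fibres. That product induces the standard metric on $K_X^{-1}=L(F)$. So the Ricci form, normalised to represent $c_1(X)$, is
\[
\Ric(\omega)=\omega+\pi^*\omega_{FS}-dd^c\log\tau .
\]
In the chart \eqref{chart} we have $\tau(w,y)=\tau\big(\lambda\big((1+|w|^2)^{1/2q}\big)y\big)$, which depends on $w$ only through $|w|^2$. Therefore along $w=0$ neither $\omega$ nor $\Ric(\omega)$ has terms mixing $w$ with $y$, and $\partial/\partial w$ is an eigenvector of the Ricci endomorphism. Its eigenvalue $r(y)$ is a real analytic function on $P$.

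If $y$ is a fixed point of $\lambda$ then $\tau(w,y)$ is independent of $w$, and Lemma \ref{curvature} gives
\[
r(y)=1+\frac1{\tau(y)}\,.
\]
The maximum and minimum of $\tau$ are different, and both are attained at fixed points. So $r$ is nonconstant, and takes infinitely many values on every open subset of $P$. By $SU(2)$-invariance the eigenvalues of the Ricci endomorphism take infinitely many values on every open subset of $X$. For a locally homogeneous metric they would take at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbifold}]
Choose an injective $\lambda$ and any $q$ satisfying \eqref{qlarge}. The fixed points of $\lambda$ give points of $X$ with stabiliser group $\mu_q$, and there are no larger stabiliser groups. So different $q$ give different orbifolds.

Let $Z$ be a compact subset of $X$ disjoint from the orbifold locus. By \eqref{CS} we have $|\kappa_\zeta|<1$ on $Z$ for each $\zeta\ne1$. So Proposition \ref{exact} gives
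\[
\rho(L^k)=p(k)+O(e^{-\epsilon k})\quad\text{on }Z,
\]
for some $\epsilon>0$. On the other hand, Dai, Liu and Ma \cite[Theorem 1.4]{DLM} prove that on a compact orbifold the expansion \eqref{TYZ} holds on such sets $Z$, with coefficients given by the same local formulae as on a manifold. So away from the orbifold locus the $a_i$ are the coefficients of the polynomial $p$. They are continuous in orbifold charts, so the same is true everywhere. This proves (1), and (2) is Lemma \ref{ricci}.
\end{proof}

\section{Weighted Bergman functions}

Near the orbifold locus the terms with $\zeta\ne1$ in Proposition \ref{exact} are as large as the main term. Ross and Thomas \cite{RT1,RT2} remove such terms by averaging over several consecutive values of $k$, with weights $c_i$ defined by
\begin{equation}\label{weights}
W(x)=\sum_ic_ix^i=(1+x+\cdots+x^{q-1})^r
\end{equation}
for an integer $r\ge1$. This requires $L$ to be \emph{locally ample} \cite[Section 2.5]{RT2}, meaning that each stabiliser group acts faithfully on the corresponding fibre of $L$. By \eqref{CS}, in our case this says that
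\begin{equation}\label{locample}
\kappa_\zeta\ne1\ \text{ everywhere, for all }\zeta\in\mu_q\setminus\{1\}.
\end{equation}
Example \ref{ex:projective} shows that it can be arranged in every dimension. With the exact formula to hand we can estimate the weighted sum directly.

\begin{prop}\label{weighted}
If $L$ is locally ample then, uniformly on $X$,
\[
\sum_ic_i\,\rho(L^{k+i})=\sum_ic_i\,p(k+i)+O(k^{n-r}).
\]
\end{prop}

\begin{proof}
Fix $\zeta\ne1$ and write $\kappa=\kappa_\zeta(y)$. We first show that
\begin{equation}\label{polygon}
|1+\kappa+\cdots+\kappa^{q-1}|\le C(1-|\kappa|),
\end{equation}
with $C$ independent of $y$. Write $\kappa$ as a convex combination $\sum_{\eta\in\mu_q}m_\eta\eta$. Let $m=m_{\eta_0}\ge1/q$ be the largest coefficient, and put $\delta=|1-e^{2\pi i/q}|$. Then
\[
1-|\kappa|^2=\frac12\sum_{\eta,\eta'}m_\eta m_{\eta'}|\eta-\eta'|^2\ \ge\ \frac{\delta^2}q\,(1-m),
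\]
while $|\kappa^q-1|\le q|\kappa-\eta_0|\le2q(1-m)$. By \eqref{locample} and compactness, $|\kappa-1|$ is bounded away from zero, and \eqref{polygon} follows.

Let $D=x\,\frac d{dx}$. By Proposition \ref{exact} and Taylor's formula for $p$, the contribution of $\zeta$ to the weighted sum is
\[
\sum_ic_i\,p(k+i)\,\kappa^{k+i}=\kappa^k\sum_{l=0}^n\frac{p^{(l)}(k)}{l!}\,(D^lW)(\kappa).
\]
Here $p^{(l)}(k)=O(k^{n-l})$, so the terms with $l\ge r$ are $O(k^{n-r})$. For $l<r$ the polynomial $D^lW$ is divisible by $(1+x+\cdots+x^{q-1})^{r-l}$. So by \eqref{polygon} the $l$th term is at most a constant times
\[
k^{n-l}\,|\kappa|^k(1-|\kappa|)^{r-l}.
\]
The maximum of $x^k(1-x)^{r-l}$ on $[0,1]$ is $O(k^{l-r})$, so these terms are $O(k^{n-r})$ too.
\end{proof}

\section{Szeg\H o kernels}

When $L$ is locally ample the total space of $L^{-1}$ is smooth away from the zero section. Its unit circle bundle $\Sigma$ is then a compact strictly pseudoconvex CR manifold of dimension $2n+1$. It is Sasakian, with transverse K\"ahler metric $\omega$, and by Lemma \ref{ricci} this Sasakian structure is nowhere locally homogeneous.

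Give $\Sigma$ the $S^1$-invariant volume form which pushes down to $\omega^n/n!$. The Hardy space of $\Sigma$ is the Hilbert space direct sum of the $H^0(X,L^k)$, $k\ge0$. So at a point $v$ of the open unit disc bundle, the Szeg\H o kernel is
\[
S(v,v)=\sum_{k\ge0}\rho(L^k)\,|v|^{2k}.
\]
Let $R(x)=\sum_{k\ge0}p(k)x^k$. This is a rational function whose only pole is at $x=1$, of order $n+1$. The Szeg\H o kernel of the corresponding homogeneous circle bundle over $\PP^1\times P$ is $R(|v|^2)$.

\begin{cor}\label{szego}
If $L$ is locally ample then $S(v,v)-R(|v|^2)$ extends smoothly across $\Sigma$. In particular the Szeg\H o kernel of $\Sigma$ has no logarithmic term.
\end{cor}

\begin{proof}
By Proposition \ref{exact} the difference is $\sum_{\zeta\ne1}R(\kappa_\zeta|v|^2)$. By \eqref{locample} the arguments $\kappa_\zeta|v|^2$ stay away from the pole of $R$ on a neighbourhood of $\Sigma$.
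\end{proof}

\chapter{Examples}\label{chap:examples}

\section{The blow up of the plane}

The simplest case can be checked by hand. Let $X$ be the blow up of $\PP^2$ at the origin of $\C^2\subset\PP^2$. Let $A$ be the pull back of the class of a line, so that $K_X+F=-2A$. The ample classes are $L=aA+bF$ with $a,b>0$, and the standard metric has curvature
\begin{equation}\label{F1}
\omega=dd^c\big(a\log(1+|x|^2)+b\log|x|^2\big),\qquad x\in\C^2\setminus0 .
\end{equation}
In terms of $u=|x|^2/(1+|x|^2)\in[0,1]$ we have $\tau=b+au$, and the volume form is $a(b+au)\,du\,dz$.

Take $E=\O(-2A)$ with the metric pulled back from the Fubini-Study metric, and suppose $ka\ge2$. The sections of $L^k\otimes E$ are spanned by homogeneous polynomials $f(x)$ of degree $d=kb+i$, for $0\le i\le ka-2$. The pointwise norm squared of $f$ is $|f(x/|x|)|^2u^i(1-u)^{ka-2-i}$. So its $L^2$-norm squared is $\|f\|^2_{L^2(dz)}$ times
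\[
a\int_0^1u^i(1-u)^{ka-2-i}(b+au)\,du
=a\,B_i\left(b+\frac{i+1}k\right)=a\,B_i\,\frac{d+1}k\,,
\]
where $B_i=i!\,(ka-2-i)!/(ka-1)!$. The factor $d+1$ cancels against \eqref{sphere}, and the binomial theorem gives
\[
\rho(L^k\otimes E)=\frac ka\sum_{i=0}^{ka-2}\frac{u^i(1-u)^{ka-2-i}}{B_i}=k^2-\frac ka\,,
\]
in agreement with Proposition \ref{second}.

\begin{rmk}
Take $b=1$, replace $x$ by $x/\sqrt a$ and let $a\to\infty$. Then \eqref{F1} converges to the Burns-Simanca metric $dd^c(|x|^2+\log|x|^2)$. The potential $-2\log(1+|x|^2/a)$ of $E$ converges to zero, and the Bergman function converges to $k^2$. So the regular quantisation of \cite{CL} is a limit of these compact examples, in which the twist disappears at infinity.
\end{rmk}

\section{Orbifold projective bundles}

\begin{example}\label{ex:projective}
Let $P=\PP^{n-1}$ and $\lambda(\zeta)[y_1,y_2,\ldots,y_n]=[\zeta y_1,y_2,\ldots,y_n]$. Then
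\[
H_0=n\,\frac{|y_1|^2}{|y|^2}-1 ,
\]
so \eqref{qlarge} holds for every $q\ge2$. A nontrivial element of $\mu_q$ fixes only the hyperplane $y_1=0$ and the point $[1,0,\ldots,0]$, where the weights on $K_P$ are $-1$ and $n-1$ respectively. So $L$ is locally ample whenever $q$ is coprime to $n-1$, and Proposition \ref{weighted} and Corollary \ref{szego} apply in every dimension $n\ge2$. In this case
\[
p(k)=\prod_{i=1}^n\left(k+\frac in\right).
\]
\end{example}

\begin{example}
For $n=2$ the underlying space of $X$ is again the blow up of $\PP^2$. The orbifold structure has order $q$ along the exceptional curve $D_0$ and along a line $D_\infty$ disjoint from it, so the metric has cone angle $2\pi/q$ along both. We have
\[
L=\tfrac1q(D_0+D_\infty)+F,\qquad-K_X=L+F,\qquad p(k)=k^2+\tfrac32k+\tfrac12 .
\]
This can be checked against Chern numbers. The volume is $L^2/2=2/q$, so integrating the constants $a_1=\frac32$ and $a_2=\frac12$ gives $3/q$ and $1/q$. These should be $-K_X.L/2$ and the orbifold Todd number $(c_1^2+c_2)/12$. Indeed $-K_X.L=6/q$, $c_1^2=8/q$ and $c_2=4/q$.

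Finally, $L.D_0=1-1/q$. As $q$ decreases to $1$ the exceptional curve shrinks to a point, and in the limit we are left with the Fubini-Study metric on $\PP^2$.
\end{example}

\end{document}
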